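# An elementary solution of the inverse spectral problems for Hill-type operators with frozen argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buterin and Hu characterized the spectra of the operator $-y''+q(x)y(a)$ with quasi-periodic boundary conditions, and determined when one or two spectra determine $q$. We give a short, self-contained proof of all these results, for all values of the parameters. The main step converts a sum of partial fractions into an infinite product by one application of the contraction principle. This gives the eigenvalue count, the eigenvalue asymptotics and the factorization of the characteristic function at once. No contour estimates or growth theory of entire functions are needed.

## 1. The theorems

Fix $a\in[0,1]$ and $\gamma\in\mathbb C\setminus\{0\}$. For complex-valued $q\in L^2(0,1)$, let $\mathcal L(q,a,\gamma)$ be the problem

$$
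-y''(x)+q(x)y(a)=zy(x)\quad(0<x<1),\qquad
U(y):=\begin{pmatrix}y(0)-\gamma y(1)\\ y'(0)-\gamma y'(1)\end{pmatrix}=0 .
$$

Write $z=\rho^2$ and $S(x)=\rho^{-1}\sin\rho(x-a)$. Let $C$ solve $-C''+q=zC$ with $C(a)=1$ and $C'(a)=0$. The solutions of the differential equation are the linear combinations of $C$ and $S$. Hence the eigenvalues are the zeros of the entire function

$$
\Delta(z)=\det\bigl(U(C),U(S)\bigr).
$$

As in [1], the *spectrum* is the multiset of these zeros, counted with multiplicity.

Fix $\alpha\in\mathbb C$ with $2\cos\pi\alpha=\gamma+\gamma^{-1}$, taking $\alpha=0$ if $\gamma=1$ and $\alpha=1$ if $\gamma=-1$. For all other $\gamma$ we have $\alpha\notin\mathbb Z$. Put

$$
k_n=\pm\pi(2n+\alpha),\qquad \mu_n=k_n^2\qquad(n\in\mathbb Z),
$$

where the sign is independent of $n$ and is chosen so that $\gamma e^{ik_n}=1$. Let

$$
I=\mathbb Z\ \text{ if }\gamma\ne\pm1,\qquad I=\{0,1,2,\dots\}\ \text{ if }\gamma=\pm1 .
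$$

Each value of the sequence $(\mu_n)_{n\in\mathbb Z}$ is taken for exactly one $n\in I$.

Call a multiset $\Lambda$ *admissible* if it can be numbered as

$$
\lambda_n=\mu_n+\kappa_n\quad(n\in\mathbb Z),\qquad (\kappa_n)\in\ell^2,\qquad \kappa_n=0\ \text{ for } n\notin I .
$$

For such a numbering define

$$
b_n=\kappa_n\prod_{m\in I\setminus\{n\}}\Bigl(1+\frac{\kappa_m}{\mu_m-\mu_n}\Bigr),\qquad n\in I. \tag{1}
$$

We shall see that $b\in\ell^2(I)$. Finally, set $q_a(t)=q(a+t)$ for $0<t<1-a$, and $q_a(t)=\gamma^{-1}q(a+t-1)$ for $1-a<t<1$. The map $q\mapsto q_a$ is a bijection of $L^2(0,1)$. Equalities between $L^2$ functions hold almost everywhere.

**Theorem A (one spectrum).** *A multiset is the spectrum of $\mathcal L(q,a,\gamma)$ for some $q\in L^2(0,1)$ if and only if it is admissible. For an admissible $\Lambda$, the following hold.*

*(i) If $\gamma\neq\pm1$, exactly one potential has spectrum $\Lambda$, namely*

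$$
q(x)=\sum_{n\in\mathbb Z}b_ne^{ik_n(x-a)}. \tag{2}
$$

*(ii) If $\gamma=\pm1$, the potentials with spectrum $\Lambda$ are exactly the solutions of*

$$
q_a(t)+\gamma q_a(1-t)=2\sum_{n\ge0}b_n\cos k_nt,\qquad 0<t<1. \tag{3}
$$

*One may prescribe $q_a$ on $(0,\frac12)$ as an arbitrary $L^2$ function, and this determines $q$. If $K$ is any map of $L^2(0,\frac12)$ into itself with $\mathrm{Id}+\gamma K$ injective, then at most one of these potentials satisfies $q_a(\frac12-\cdot)=K\bigl(q_a(\frac12+\cdot)\bigr)$.*

In the next theorem, the superscripts $\pm$ refer to $\gamma=\pm1$.

**Theorem B (two spectra).** *Let $r=\max(a,1-a)$. Two multisets $\Lambda^\pm$ are the spectra of $\mathcal L(q,a,\pm1)$ for a common $q\in L^2(0,1)$ if and only if they are admissible and the functions*

$$
\Delta^+(z)=(z-\lambda_0^+)\prod_{n\in\mathbb Z\setminus\{0\}}\frac{\lambda_n^+-z}{\mu_n^+},\qquad
\Delta^-(z)=4\prod_{n\in\mathbb Z}\frac{\lambda_n^--z}{\mu_n^-} \tag{4}
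$$

*satisfy*

$$
\Delta^+(-\tau^2)+\Delta^-(-\tau^2)=O(e^{r\tau}),\qquad\tau\to+\infty. \tag{5}
$$

*(i) If $a\in\{0,1\}$, condition (5) is automatic and $q$ is unique.*

*(ii) If $0<a<1$, one may prescribe $q$ as an arbitrary $L^2$ function on the shorter of the intervals $(0,a)$, $(a,1)$ (on either one if $a=\frac12$), and this determines $q$. If $K$ is any map of $L^2(0,1-r)$ into itself with $\mathrm{Id}+K$ injective, then at most one of these potentials satisfies $q(a-\cdot)=K\bigl(q(a+\cdot)\bigr)$ on $(0,1-r)$. The same holds with $q(a-\cdot)$ and $q(a+\cdot)$ interchanged.*

## 2. Previous proofs, and what is new

These results are due to Buterin and Hu [1]. Theorem A contains their Theorems 1–4, and Theorem B contains their Theorems 5–8. Our $\lambda_n$ is their $\lambda_{2n}$ for $n\ge0$, and their $\lambda_{2|n|-1}$ for $n<0$. Their proof starts from an integral representation of $\Delta$ and treats the cases $\gamma\ne\pm1$ and $\gamma=\pm1$ separately.

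The most economical alternative I know is the rank-one perturbation method of Dobosevych and Hryniv [2], applied to frozen arguments in [3]. It writes the characteristic function both as a sum of partial fractions and as a product, and reads off Fourier coefficients as residues. I adopt this viewpoint. Formula (1) is the residue formula of [2], and formulas of this kind are also familiar from pole assignment in control theory [6].

According to Kuznetsova [5], on whose account of [3] I rely, that approach requires a self-adjoint unperturbed operator. Here this means $|\gamma|=1$. Kuznetsova's own method [4, 5] treats separated boundary conditions. In [5] it allows a non-self-adjoint unperturbed operator, and it uses the theorems of Rouché, Hadamard and Liouville.

**What is new here is the proof.** The arguments in [1, 2, 5] first localize and count the zeros. They then sharpen the asymptotics, and finally identify two functions by growth estimates. We replace these three stages by solving (1) for $\kappa$ with a contraction (Lemma 1(b)). I have not seen this argument elsewhere.

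| Task | In [1] | In [2] | Here |
|---|---|---|---|
| Count the eigenvalues and find their asymptotics | Rouché's theorem, then refinement in three cases | Rouché's theorem on discs and rectangles, then refinement | One contraction |
| Obtain the product formula | Hadamard's theorem | Maximum principle and Liouville's theorem | Comes with the same contraction |
| Realize a given spectrum | Riesz basis of sines (Levin–Lyubarskii), interpolation, Liouville's theorem | Residues and the same Liouville argument | Limit of finite partial fractions |
| Interpret condition (5) | Indicator diagrams, Paley–Wiener theorem | Not treated | The exponential series |

The device in the last row is classical and goes back to Phragmén; see [7, Ch. VI, §5]. It is proved in full below. Beyond calculus, we use only ordinary Fourier series, dominated convergence, factorization of polynomials and the contraction principle. Euler's products for sine and cosine serve only to match the normalization (4).

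## 3. Sums are products

Put

$$
\delta_n=\Bigl(\sum_{m\in I\setminus\{n\}}|\mu_m-\mu_n|^{-2}\Bigr)^{1/2},\qquad n\in I .
$$

Then

$$
\delta:=\sup_n\delta_n<\infty,\qquad \delta_n\to0\quad(|n|\to\infty). \tag{6}
$$

Indeed, $\mu_{n+j}-\mu_n=4\pi^2j(2n+j+\alpha)$. For distinct $n,n+j\in I$, the last factor is a nonzero element of $\alpha+\mathbb Z$, so it is bounded away from zero. For fixed $j$ it tends to infinity with $|n|$. Thus (6) follows by dominated convergence, with majorant $\mathrm{const}\cdot j^{-2}$.

For $b,\kappa\in\ell^2(I)$ define

$$
F_b(z)=1+\sum_{n\in I}\frac{b_n}{\mu_n-z},\qquad
P_\kappa(z)=\prod_{n\in I}\Bigl(1+\frac{\kappa_n}{\mu_n-z}\Bigr).
$$

Since $|\mu_n|\sim4\pi^2n^2$, both converge absolutely and uniformly on any bounded set, once finitely many terms are omitted. In particular, $F_b$ determines $b$:

$$
b_n=\lim_{z\to\mu_n}(\mu_n-z)F_b(z). \tag{7}
$$

**Lemma 1.**

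*(a) If $\kappa\in\ell^2(I)$, then the sequence $b$ in (1) belongs to $\ell^2(I)$, and $P_\kappa=F_b$.*

*(b) For every $b\in\ell^2(I)$ there is $\kappa\in\ell^2(I)$ with $F_b=P_\kappa$.*

*Proof.* (a) If $\kappa$ has finite support, then $P_\kappa$ is rational, equals $1$ at infinity and has at most simple poles. In this case $P_\kappa=F_b$ is its partial fraction expansion.

In general, apply this to $\kappa$ truncated to $|n|\le N$. As $N\to\infty$, the resulting coefficients tend to $b_n$. By $|1+u|\le e^{|u|}$ and the Cauchy–Schwarz inequality, they are bounded by $|\kappa_n|e^{\delta\|\kappa\|_2}$. Hence $b\in\ell^2$, and dominated convergence gives $P_\kappa=F_b$.

(b) Split $I$ into a finite head $H=\{n\in I:|n|\le N\}$ and a tail $T=I\setminus H$. By (6), we can take $N$ so large that

$$
\delta\,\|b|_T\|_2\le\tfrac1{10},\qquad \delta_n\|b\|_2\le\tfrac1{10}\quad(n\in T). \tag{8}
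$$

For $\xi$ in the closed ball $B=\{\xi\in\ell^\infty(I):\|\xi\|_\infty\le2\}$, form a sum over the head and a product over the tail:

$$
G_\xi(z)=\Bigl(1+\sum_{m\in H}\frac{\xi_mb_m}{\mu_m-z}\Bigr)\prod_{m\in T}\Bigl(1+\frac{\xi_mb_m}{\mu_m-z}\Bigr).
$$

The first factor is a monic polynomial of degree $|H|$ divided by $\prod_{m\in H}(z-\mu_m)$. Write the roots of that polynomial, in any order, as $\mu_m+\kappa_m$ with $m\in H$. Put $\kappa_m=\xi_mb_m$ for $m\in T$. Then $\kappa\in\ell^2$ and $G_\xi=P_\kappa$.

By (a), $G_\xi=F_{b'}$ for some $b'\in\ell^2$. By (7),

$$
b_n'=b_n\,\xi_n\,g_n(\xi),
$$

where $g_n(\xi)$ is obtained from $G_\xi(z)$ by deleting the factor that contains the index $n$ and then setting $z=\mu_n$. For $n\in H$, this means deleting the whole first factor. It therefore suffices to find $\xi\in B$ with $\xi_n=1/g_n(\xi)$ for all $n$.

The indices $m$ occurring in $g_n$ are those of $T$ if $n\in H$, and those of $I\setminus\{n\}$ if $n\in T$. In both cases, (8) and Cauchy–Schwarz show that the sum of $|b_m|/|\mu_m-\mu_n|$ over these indices is at most $\frac1{10}$.

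Changing one factor at a time gives the standard inequality

$$
\Bigl|\prod_i(1+u_i)-\prod_i(1+v_i)\Bigr|\le \exp\Bigl(\sum_i\max(|u_i|,|v_i|)\Bigr)\sum_i|u_i-v_i| .
$$

Applied to the factors of $g_n$, it yields

$$
|g_n(\xi)-g_n(\eta)|\le\tfrac1{10}e^{1/5}\|\xi-\eta\|_\infty\le\tfrac18\|\xi-\eta\|_\infty\qquad(\xi,\eta\in B).
$$

Since $g_n(0)=1$, we get $|g_n|\ge\frac34$ on $B$. So $\xi\mapsto(1/g_n(\xi))_{n\in I}$ maps $B$ into itself, with Lipschitz constant at most $\frac{16}9\cdot\frac18<1$. By the contraction principle it has a fixed point. ∎

No smallness of $b$ is required. Large displacements and multiple zeros are absorbed by the polynomial in the first factor, whose roots never have to be estimated.

## 4. The spectrum in terms of Fourier coefficients

Let $e_n(x)=e^{ik_n(x-a)}$. Then

$$
-e_n''=\mu_ne_n,\qquad U(e_n)=0,\qquad e_n(a)=1.
$$

The functions $e_n/e_0=e^{\pm2\pi in(x-a)}$ form an orthonormal basis of $L^2(0,1)$, and both $e_0$ and $1/e_0$ are bounded. Expanding $q/e_0$ in this basis gives an isomorphism $q\leftrightarrow c$ between $L^2(0,1)$ and $\ell^2(\mathbb Z)$:

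$$
q=\sum_{n\in\mathbb Z}c_ne_n,\qquad c_n=\int_0^1q(x)e^{-ik_n(x-a)}\,dx. \tag{9}
$$

Define $\beta=\beta(q)\in\ell^2(I)$ by collecting the coefficients that belong to the same $\mu_n$:

$$
\beta_n=\sum_{m\in\mathbb Z:\ \mu_m=\mu_n}c_m .
$$

For $\gamma\ne\pm1$, this says $\beta=c$. For $\gamma=\pm1$, the sum consists of the two coefficients with frequencies $k_n$ and $-k_n$, or of one coefficient if $k_n=0$.

Put

$$
D(z)=1+\gamma^2-2\gamma\cos\rho=4\gamma\sin\frac{\rho+\pi\alpha}2\,\sin\frac{\rho-\pi\alpha}2 .
$$

The second expression shows that the multiset of zeros of $D$ is $(\mu_n)_{n\in\mathbb Z}$.

**Lemma 2.** $\Delta=D\,F_{\beta(q)}$.

*Proof.* Let $z$ differ from all $\mu_n$, and put

$$
u=\sum_{n\in\mathbb Z}\frac{c_n}{\mu_n-z}\,e_n .
$$

This series and its first two termwise derivatives have $\ell^2$ coefficients. So it converges in $W_2^2(0,1)$, and hence in $C^1[0,1]$. Therefore

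$$
-u''-zu=q,\qquad U(u)=0,\qquad 1+u(a)=F_\beta(z).
$$

It follows that $C+u$ solves $-y''=zy$. With $C_0(x)=\cos\rho(x-a)$, the initial values at $a$ give $C+u=F_\beta(z)C_0+u'(a)S$. Hence

$$
\Delta(z)=\det\bigl(U(C+u),U(S)\bigr)=F_\beta(z)\det\bigl(U(C_0),U(S)\bigr).
$$

The last determinant is the same for every pair of solutions of $-y''=zy$ with Wronskian $1$. For the pair $\cos\rho x$, $\rho^{-1}\sin\rho x$, it equals $(1-\gamma\cos\rho)^2+\gamma^2\sin^2\rho=D(z)$. ∎

**Proposition 3.** *Every spectrum is admissible. An admissible $\Lambda=(\mu_n+\kappa_n)$ is the spectrum of $\mathcal L(q,a,\gamma)$ if and only if $\beta(q)=b$, with $b$ given by (1). In that case $\Delta=DP_\kappa$.*

*Proof.* For any admissible $\Lambda$, the multiset of zeros of

$$
D(z)P_\kappa(z)=D(z)\prod_{n\in I}\frac{\lambda_n-z}{\mu_n-z}
$$

is $\Lambda$. Indeed, on any given disc a sufficiently distant tail of the product has neither zeros nor poles. Each remaining factor replaces one zero $\mu_n$ of $D$ by $\lambda_n$.

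Given $q$, Lemmas 2 and 1(b) yield $\Delta=DF_{\beta(q)}=DP_{\tilde\kappa}$ for some $\tilde\kappa\in\ell^2(I)$. So the spectrum is admissible.

If $\beta(q)=b$, then Lemmas 2 and 1(a) yield $\Delta=DP_\kappa$. So the spectrum is $\Lambda$.

Conversely, suppose that the spectrum is $\Lambda$. After removing the common terms $\mu_n$, $n\notin I$, we see that $(\mu_n+\kappa_n)_{n\in I}$ and $(\mu_n+\tilde\kappa_n)_{n\in I}$ are the same multiset. The sequences $\kappa$ and $\tilde\kappa$ are bounded, while $|\mu_m-\mu_n|\ge1/\delta_n\to\infty$ for $m\in I\setminus\{n\}$. So the two numberings agree for large $|n|$, and their finitely many other terms agree up to order. Hence $F_b=P_\kappa=P_{\tilde\kappa}=F_{\beta(q)}$, and $b=\beta(q)$ by (7). ∎

## 5. Proof of Theorem A

By Proposition 3, it remains to solve the linear equation $\beta(q)=b$ for a given $b\in\ell^2(I)$.

If $\gamma\ne\pm1$, the equation says $c=b$. By (9), its unique solution is (2).

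Let $\gamma=\pm1$. From (9) and $\gamma e^{ik_n}=1$ we obtain, on $(0,1)$,

$$
q_a(t)=\sum_{n\in\mathbb Z}c_ne^{ik_nt},\qquad \gamma q_a(1-t)=\sum_{n\in\mathbb Z}c_ne^{-ik_nt}.
$$

The sum of these two functions is $2\sum_{n\ge0}\beta_n\cos k_nt$. These cosines are orthogonal on $(0,1)$, so $\beta(q)=b$ is equivalent to (3).

Both sides of (3) are multiplied by $\gamma$ under $t\mapsto1-t$. It therefore suffices to impose (3) for $0<t<\frac12$, where it expresses $q_a(1-t)$ in terms of $q_a(t)$. So there is exactly one solution for each choice of $q_a$ on $(0,\frac12)$.

Finally, let $f=q_a(\frac12+\cdot)$ and suppose that $q_a(\frac12-\cdot)=K(f)$. Then (3) prescribes $K(f)+\gamma f=\gamma(\mathrm{Id}+\gamma K)(f)$. By injectivity this determines $f$, and hence $q$. ∎

## 6. Proof of Theorem B

Admissibility is necessary by Proposition 3. So let $\Lambda^\pm$ be admissible, with sequences $b^\pm$ given by (1), and put

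$$
h(t)=\sum_{n\ge0}\bigl(b_n^+\cos2n\pi t+b_n^-\cos(2n+1)\pi t\bigr)\in L^2(0,1).
$$

**Step 1: the two spectra encode the even part of $q$ about $a$.** Extend $q$ by zero outside $(0,1)$. For $\gamma=\pm1$ and $n\ge0$, formula (9) gives

$$
\beta_n=2\int_0^1q(x)\cos k_n(x-a)\,dx=2\int_0^1\bigl(q(a+t)+q(a-t)\bigr)\cos k_nt\,dt,
$$

with the factor $2$ omitted if $k_n=0$. Together, $\beta^+$ and $\beta^-$ are thus all the coefficients of $q(a+t)+q(a-t)$ in the orthogonal basis $(\cos j\pi t)_{j\ge0}$ of $L^2(0,1)$. By Proposition 3, the problems $\mathcal L(q,a,\pm1)$ have spectra $\Lambda^\pm$ if and only if

$$
q(a+t)+q(a-t)=h(t),\qquad0<t<1. \tag{10}
$$

Of the two points $a\pm t$, both lie in $(0,1)$ for $0<t<1-r$, exactly one does for $1-r<t<r$, and neither does for $t>r$. Hence (10) is solvable if and only if

$$
h=0\quad\text{on }(r,1). \tag{11}
$$

In that case $q$ is arbitrary on the shorter side of $a$, and (10) determines it on the other side. For $a\in\{0,1\}$, condition (11) is empty and $q$ is unique.

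If $q(a-\cdot)=K(q(a+\cdot))$ on $(0,1-r)$, then (10) prescribes $(\mathrm{Id}+K)(q(a+\cdot))$ there. By injectivity this determines both $q(a+\cdot)$ and $q(a-\cdot)$ on $(0,1-r)$, and hence $q$. The interchanged condition is handled in the same way.

It remains to prove that (11) is equivalent to (5).

**Step 2: a formula for $\Delta^++\Delta^-$.** Criterion (10), applied with $a=0$, shows that the problems $\mathcal L(h,0,\pm1)$ have spectra $\Lambda^\pm$. By Proposition 3, their characteristic functions are $D^\pm P_{\kappa^\pm}$. These are the functions (4), by Euler's products

$$
D^+(z)=4\sin^2\frac\rho2=z\prod_{n\ne0}\Bigl(1-\frac z{\mu_n^+}\Bigr),\qquad
D^-(z)=4\cos^2\frac\rho2=4\prod_{n\in\mathbb Z}\Bigl(1-\frac z{\mu_n^-}\Bigr).
$$

For these two problems, the definition of the characteristic function reads

$$
\Delta^\pm=\det(\mathrm{Id}\mp M),\qquad M=\begin{pmatrix}C(1)&S(1)\\C'(1)&S'(1)\end{pmatrix}.
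$$

So $\Delta^++\Delta^-=2+2\det M$. The function $CS'-C'S$ equals $1$ at $x=0$ and has derivative $-hS$. Thus $\det M=1-\int_0^1hS\,dx$, and

$$
\Delta^+(-\tau^2)+\Delta^-(-\tau^2)=4-\frac2\tau\int_0^1h(t)\sinh\tau t\,dt. \tag{12}
$$

In particular, (11) implies (5).

**Step 3: (5) implies (11).** Put $E(\tau)=\int_0^1h(t)e^{\tau t}dt$. Since $E(-\tau)$ is bounded for $\tau\ge0$, (5) and (12) give a constant $A$ such that $|E(\tau)|\le A\tau e^{r\tau}$ for all $\tau\ge1$.

Fix $s\in(r,1)$. For fixed $\tau\ge 1$, the exponential series converges uniformly in $t\in[0,1]$ and gives

$$
\int_0^1h(t)\Bigl(1-\exp\bigl(-e^{\tau(t-s)}\bigr)\Bigr)dt=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\,e^{-j\tau s}E(j\tau).
$$

The modulus of the right side is at most

$$
A\tau\sum_{j\ge1}\frac{e^{-j\tau(s-r)}}{(j-1)!}\le eA\,\tau e^{-\tau(s-r)},
$$

which tends to $0$ as $\tau\to\infty$. On the left side, the factor multiplying $h$ lies in $[0,1]$. It tends to $1$ for $t>s$ and to $0$ for $t<s$. By dominated convergence, $\int_s^1h(t)\,dt=0$. This holds for every $s\in(r,1)$, which proves (11). ∎
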